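# The Curie temperature of binary Ising ferromagnets on the square lattice to all orders in the disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Curie temperature of the quenched binary Ising ferromagnet on the square lattice has an asymptotic expansion to all orders in the differences between its exchange constants, uniformly in the concentration. The coefficients through third order are found in closed form. The resulting formula has an error of fourth order, whereas Néda's empirical mean of the molecular-field and coherent potential formulas has an error of second order. The expansion theorem also covers multicomponent alloys and independent random bonds.

PACS number(s): 75.10.Hk; 75.10.Nr; 05.50.+q

## §1. Introduction

Disorder can enter an Ising ferromagnet through its bonds or through its sites. In a quenched binary alloy each site of $\mathbb Z^2$ independently carries an atom $B$, with probability $q$, or an atom $A$. The Hamiltonian is

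$$\mathcal H=-\sum_{\langle i,j\rangle}J_{ij}\sigma_i\sigma_j,\qquad \sigma_i=\pm1, \tag{1}$$

where $J_{ij}$ equals $J_{AA}$, $J_{AB}$ or $J_{BB}$ according to the atoms at $i$ and $j$. All three constants are positive. Bonds that share a site are correlated. We put $k_B=1$ and write $\mathbb E$ for the disorder average. The Curie temperature $T_c$ is the supremum of the temperatures at which the spontaneous magnetization $\mathbb E\langle\sigma_0\rangle^+$ is positive.

Approximate formulas for $T_c$ go back to Vonsovskii (1940), Kouvel (1969) and Foo and Wu (1972), and the model was simulated by Scholten (1985). Néda (1994) found in further simulations that the formulas of Vonsovskii and of Foo and Wu usually bracket $T_c$, and proposed their arithmetic mean as an estimate. Initial slopes at vanishing impurity concentration were calculated by Harris (1974), Au-Yang, Fisher and Ferdinand (1976), and Thorpe and McGurn (1979). Fisch (1978) located the transition for self-dual bond distributions, assuming it to be unique. For site dilution, Ben Alì Zinati, Gori and Codello (2026) obtained precise numerical values from random supercells.

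Among rigorous results, Bergstresser (1977) gave bounds for bond dilution. Mahfouf (2025) and Avérous and Mahfouf (2025) treated Ising bond disorder that vanishes as the system grows. For independent bonds of small fixed strength $\varepsilon$, OpenAI (2026) proved conformal invariance of the critical interfaces and showed that the shift of the critical point is $O(\varepsilon^2)$.

We know of no earlier proof that $T_c$ has an expansion in the disorder strength, and of no exact values of its coefficients for the alloy at general $q$. Here we establish the expansion to every order and evaluate it through $\varepsilon^3$. This explains why Néda's rule works well at weak disorder and gives its correction.

Several of our tools are borrowed. The scale-by-scale induction follows Polchinski (1984) and Keller, Kopper and Salmhofer (1992); Duch (2021) developed such flows for random kernels. Renormalized resolvent expansions were used for the Anderson model by Elgart (2009). The four partition functions of the torus were used to locate transitions by Cimasoni and Duminil-Copin (2013) and by OpenAI (2026). Our finite-size criterion is of the type introduced by von Dreifus (1987) and Chayes, Chayes, Fisher and Spencer (1989).

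## §2. Theoretical formulas

Let $K_0=\frac12\ln(1+\sqrt2)$ be the critical coupling of the pure model. Vonsovskii's formula is

$$T_V=\bar J/K_0,\qquad \bar J=(1-q)^2J_{AA}+2q(1-q)J_{AB}+q^2J_{BB}. \tag{2}$$

On the square lattice the cubic equation of Foo and Wu for their estimate $T_F$ is equivalent to

$$\mathbb E\,\frac{J_{ij}-K_0T_F}{J_{ij}+K_0T_F}=0 . \tag{3}$$

Néda's estimate is $T_N=(T_V+T_F)/2$.

To compare these formulas, let $\xi_i=1-q$ on $B$ sites and $\xi_i=-q$ on $A$ sites. Then

$$J_{ij}/\bar J-1=u(\xi_i+\xi_j)+w\,\xi_i\xi_j, \tag{4}$$

$$u=\frac{(1-q)(J_{AB}-J_{AA})+q(J_{BB}-J_{AB})}{\bar J},\qquad w=\frac{J_{AA}+J_{BB}-2J_{AB}}{\bar J}.$$

Put $s=\mathbb E\xi_i^2=q(1-q)$ and $s_3=\mathbb E\xi_i^3=q(1-q)(1-2q)$. Let $\varepsilon$ be the largest of the three numbers $|J_{XY}/\bar J-1|$. Expanding (3) gives

$$T_F=T_V\left[1-su^2-\tfrac12s^2w^2+O(\varepsilon^3)\right]. \tag{5}$$

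Our proof applies to the more general model

$$J_{ij}=\bar J(1+\varepsilon\delta_{ij}),\qquad \delta_{ij}=\delta(\eta_i,\eta_j,\zeta_{ij}),\qquad |\delta|\le1,\quad \mathbb E\delta_{ij}=0. \tag{6}$$

Here the site variables $\eta_i$ and the bond variables $\zeta_{ij}$ are two independent i.i.d. families, and $\delta$ is symmetric in its first two arguments. We write $K=\bar J/T$, $K_c=\bar J/T_c$ and $K_e=J_e/T$. The dual model has couplings defined by $\tanh K_e^*=e^{-2K_e}$.

We use three known tools.

**The Kac–Ward formula** (Kac and Ward 1952; for the torus, Cimasoni 2010). An oriented bond $e=(x,d)$, with $d\in\mathbb Z_4$, goes from $x$ to $x+n_d$, where $n_d$ is the unit vector at angle $\pi d/2$. With $\omega=e^{i\pi/4}$, define

$$(\Lambda f)(x,d)=\sum_{d'}W(d,d')f(x+n_d,d'),$$

$$W(d,d)=1,\qquad W(d,d\pm1)=\omega^{\pm1},\qquad W(d,d+2)=0 .$$

Let $H=Y-\Lambda$, where $Y$ multiplies by $\coth K_e$. On the $L\times L$ torus, let $H_z$ be this operator with boundary signs $z=(z_1,z_2)\in\{\pm1\}^2$. For $h\in\{0,1\}^2$, let $Z_h$ be the sum of $\prod\tanh K_e$ over the even subgraphs that cross the two seams with parities $h$. Then

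$$\det H_z=\mathcal P_z^2\prod_{\text{bonds}}\coth^2K_e,\qquad \mathcal P_z=Z_{00}-z_1Z_{10}-z_2Z_{01}-z_1z_2Z_{11}. \tag{7}$$

Reverse the signs of the couplings across the seams selected by $h$. The high- and low-temperature expansions of the resulting partition function give

$$Z^*_{h_2h_1}=\text{const}\cdot\sum_{h'}(-1)^{h\cdot h'}Z_{h'}, \tag{8}$$

where the star refers to the dual model and the constant does not depend on $h$. We set $\varrho=1-Z_{00}/\sum_hZ_h$, and define $\varrho^*$ likewise.

**Lieb's inequality** (Lieb 1980). Divide the bonds of a finite ferromagnet into two subgraphs, the first, $\mathcal A$, containing $a$ and the second containing $c$. If $S$ contains all their common sites, then

$$\langle\sigma_a\sigma_c\rangle\le\sum_{b\in S}\langle\sigma_a\sigma_b\rangle_{\mathcal A}\langle\sigma_b\sigma_c\rangle . \tag{9}$$

**The random-cluster representation** (Grimmett 2006). Spin correlations equal connection probabilities. The random-cluster measure satisfies the FKG inequality and increases with the couplings. A bond is open with probability at least $\tanh K_e$, and planar duality exchanges free and wired boundary conditions.

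## §3. The renormalization method

We start from a pure model slightly away from criticality and switch on the disorder. The temperature is adjusted, order by order, so that with high probability $H$ remains invertible on a large torus. A finite-size criterion then identifies the phase of the infinite system.

Constants $C,c>0$ may depend on the orders of expansions and moments. They never depend on the mass $m$ below, on the scale, or on the law of $\delta$.

### 3.1. The pure propagator

From now on $y=1+\sqrt2=\coth K_0$. For $|m|\le\frac12$ let $H_m=y+m-\Lambda$. Its symbol is $y+m-\Omega(k)W$, with $\Omega(k)=\operatorname{diag}(e^{ik\cdot n_d})$. The determinant of the symbol is

$$\Delta(k)=m^2(m+2\sqrt2)^2+2(y+m)\big((y+m)^2-1\big)(2-\cos k_1-\cos k_2). \tag{10}$$

Let $\hat G_m(k)$ be the inverse symbol and $G_m(x-x')$ the corresponding $4\times4$ kernel.

The vectors $f_l(d)=i^{ld}/2$ diagonalize $W$. The eigenvalue is $1+\sqrt2$ for $l=0,-1$ and $1-\sqrt2$ for $l=1,2$. Let $P$ be the orthogonal projection on the span of $f_0,f_{-1}$, and let $Q=1-P$.

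**Lemma 1.** For all $n\ge0$, with $\nabla$ the lattice gradient,

$$|\nabla^nG_m(x)|\le C(1+|x|)^{-1-n},\qquad |\nabla^nQG_m(x)|+|\nabla^nG_m(x)Q|\le C(1+|x|)^{-2-n}.$$

For $m\ne0$, also $|G_m(x)-G_0(x)|\le C|m|^{1/2}$ and $|G_m(x)|\le C|m|^{-1}e^{-c|m||x|}$.

*Proof.* Put $\lambda=|m|+|k|$ for $k\in[-\pi,\pi]^2$. By (10), $\Delta\asymp\lambda^2$. At $\lambda=0$ the symbol has rank two, so its adjugate is $O(\lambda)$. Hence $|\hat G_m|\le C/\lambda$, and differentiation of the inverse gives $|\partial^\alpha\hat G_m|\le C\lambda^{-1-|\alpha|}$.

The identity

$$(m+2\sqrt2)Q\hat G_m=Q+Q(\Omega-1)W\hat G_m$$

and its right-hand analogue gain one power of $\lambda$ for $Q\hat G_m$ and $\hat G_mQ$. A dyadic partition of unity in $k$ and integration by parts give the first two bounds.

The third bound follows by integrating $\hat G_m-\hat G_0=-m\hat G_m\hat G_0$. For the fourth, shift $k$ by an imaginary vector of length $c|m|$. For small $c$ this preserves the bound $|\hat G_m|\le C/|m|$. ∎

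Fix a smooth real function $\vartheta$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $j\ge0$ put

$$r_j=2^j,\qquad D_j(x)=\vartheta(|x|/r_j)G_m(x),\qquad C_j=D_j-D_{j-1},\qquad D_{-1}=0 .$$

Let $S_r=P+r^{-1/2}Q$. For $r=r_j$, Lemma 1 bounds the $n$th gradient of $S_r^{-1}C_jS_r^{-1}$ by $Cr^{-1-n}$. Summation by parts therefore gives

$$|S_r^{-1}\hat C_j(k)S_r^{-1}|\le Cr(1+r|k|)^{-5}. \tag{11}$$

### 3.2. Random kernels

Consider real linear combinations $X$ of products of the $D_j$ and of multiplications by bounded real functions of $\delta_e$. We call $X$ an *$r$-kernel* if $X(x,x')$ vanishes for $|x-x'|>Mr$ and depends only on the disorder within distance $Mr$ of $x$. The constant $M$ will depend only on the order of the expansion. Define

$$X^{\rm av}=\sum_x\mathbb EX(0,x),\qquad \mu(X)=(f_0,X^{\rm av}f_0)=\frac14\sum_d\sum_{e'}\mathbb EX\big((0,d),e'\big).$$

**Lemma 2.** The number $\mu(X)$ is real, and $X^{\rm av}=\mu(X)P+QX^{\rm av}Q$.

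*Proof.* By rotation invariance $X^{\rm av}$ commutes with the shift $d\mapsto d+1$, so it is diagonal in the basis $f_l$.

Reflection in the horizontal axis preserves the law of the disorder and turns $\Lambda$, and hence each $D_j$, into its entrywise complex conjugate. It fixes $f_0$, so the eigenvalue on $f_0$ is real.

Conjugation by $\Gamma=\operatorname{diag}(i^d)$ also turns $\Lambda$ into its complex conjugate, and it leaves multiplication operators unchanged. Since $\Gamma f_{-1}=f_0$, the eigenvalues on $f_{-1}$ and $f_0$ are complex conjugates. They are therefore equal. ∎

An *$r$-bump* is a deterministic function $h:\mathbb Z^2\to\mathbb C^4$ that is supported in a ball of radius $r$ and satisfies $|h|\le1$ and $|h(x)-h(x')|\le|x-x'|/r$. A function obeying these bounds up to constant factors is a linear combination of $r$-bumps with total coefficient $O(1)$. For $p\ge2$ define

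$$\|X\|_{r,p}=r^{-1}\sup_{h,h'}\big(\mathbb E|(S_rh,XS_rh')|^p\big)^{1/p},$$

where the supremum is over $r$-bumps. The identity operator has norm at most $Cr$.

**Lemma 3.** Let $X,X'$ be $r$-kernels, $r\ge1$.

(a) $|\mu(X)|\le C\|X\|_{r,p}/r$, and $\|X-\mu(X)\|_{r',p}\le C\|X\|_{r,p}$ for every $r'\ge r$.

(b) If $r=r_j$, then $\|XC_jX'\|_{r,p}\le C\|X\|_{r,2p}\|X'\|_{r,2p}$.

*Proof.* (a) Put $\mathcal N=\|X\|_{r,p}$ and $\tilde X=S_rXS_r$. Take for $h$ a constant unit vector times a nonnegative scalar bump whose sum is comparable to $r^2$. Take $h'$ equal to a constant unit vector within distance $Mr$ of the support of $h$. Averaging $(h,\tilde Xh')$ gives

$$|\tilde X^{\rm av}|\le C\mathcal N/r. \tag{12}$$

This proves the first claim. Subtracting $\mu(X)$ changes the norm by at most $C\mathcal N$, so we may now assume $\mu(X)=0$. By Lemma 2, $\tilde X^{\rm av}=Q\tilde X^{\rm av}Q$.

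Let $h,h'$ be $r'$-bumps. Write $S_{r'}h=S_rg$ and $S_{r'}h'=S_rg'$. Then $g,g'$ are $r'$-bumps, and $|Qg|,|Qg'|\le(r/r')^{1/2}$.

Choose a Lipschitz partition of unity $\chi_b$ at scale $r$, with centres $x_b$. Choose cutoffs $\tilde\chi_b$ at the same scale, equal to $1$ within distance $Mr$ of the support of $\chi_b$. Then

$$(g,\tilde Xg')=\sum_bI_b,\qquad I_b=(\chi_bg,\tilde X\tilde\chi_bg').$$

There are $O((r'/r)^2)$ terms, each of $L^p$ norm at most $C\mathcal Nr$. They split into boundedly many families, each consisting of independent variables. The Marcinkiewicz–Zygmund inequality gives

$$\Big\|\sum_b(I_b-\mathbb EI_b)\Big\|_{L^p}\le C\mathcal Nr'.$$

In $\mathbb EI_b$, replace $g'$ by the constant $g'(x_b)$. The function $\tilde\chi_b(g'-g'(x_b))$ is a combination of $r$-bumps with total coefficient $O(r/r')$, so the error is at most $C\mathcal Nr^2/r'$. What remains is

$$\sum_x\chi_b(x)\big(Qg(x),\tilde X^{\rm av}Qg'(x_b)\big),$$

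which is also at most $C\mathcal Nr^2/r'$ in modulus, by (12). Summing over $b$ gives $C\mathcal Nr'$ and proves (a).

(b) In $(S_rh,XC_jX'S_rh')$ insert, on the two sides of $C_j$, cutoffs equal to $1$ within distance $Mr$ of the supports of $h$ and $h'$. Write $C_j$ as a Fourier integral. A cutoff times $e^{ik\cdot x}$ times a unit vector is a combination of $r$-bumps with total coefficient at most $C(1+r|k|)$. By (11) and Hölder's inequality, the $L^p$ norm is at most

$$Cr^2\|X\|_{r,2p}\|X'\|_{r,2p}\int r(1+r|k|)^{-3}d^2k\le Cr\|X\|_{r,2p}\|X'\|_{r,2p}.\qquad∎$$

### 3.3. Adjusting the temperature

Let $m\neq0$, and let $r_*=2^{j_*}$ be the least power of two with $r_*\ge m^{-2}$. Introduce formal series in $t$:

$$K(t)=\sum_{n\ge0}\kappa_n(m)t^n,\qquad \coth\kappa_0(m)=y+m,$$

$$V_e(t)=\coth\big(K(t)(1+t\delta_e)\big)-(y+m)=\sum_{n\ge1}V^{(n)}_et^n,$$

$$U_j=V(1+D_jV)^{-1}=\sum_{n\ge1}U_j^{(n)}t^n\qquad(-1\le j\le j_*).$$

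We fix the $\kappa_n(m)$ by the conditions

$$\mu\big(U_{j_*}^{(n)}\big)=0\qquad(n\ge1). \tag{13}$$

The operator $U_{j_*}^{(n)}$ equals $-\kappa_n(m)/\sinh^2\kappa_0(m)$ plus terms involving only earlier coefficients. Thus (13) determines real numbers $\kappa_n(m)$ recursively.

**Lemma 4.** For each $n\ge1$ there are $b_n,\gamma_n>0$ such that $|\kappa_n(m)|\le C$ and, for every $p\geq2$,

$$\|U_j^{(n)}\|_{r_l,p}\le C(1+l)^{b_n}\qquad(l\in\{j,j+1\},\ 0\le l\le j_*). \tag{14}$$

The two-sided limit $\kappa_n=\lim_{m\to0}\kappa_n(m)$ exists, and $|\kappa_n(m)-\kappa_n|\le C|m|^{\gamma_n}$.

*Proof.* We use induction on $n$, for all $p$ at once. The resolvent identity $U_j=U_{j-1}-U_{j-1}C_jU_j$ and $U_{-1}=V$ give

$$U_j^{(n)}=V^{(n)}-\sum_{i=0}^jF_i,\qquad F_i=\sum_{a=1}^{n-1}U_{i-1}^{(a)}C_iU_i^{(n-a)}.$$

Each $F_i$ is an $r_i$-kernel. By the induction hypothesis and Lemma 3, for some $b$,

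$$|\mu(F_i)|\le C(1+i)^b2^{-i},\qquad \|F_i-\mu(F_i)\|_{r',p}\le C(1+i)^b\quad(r'\ge r_i). \tag{15}$$

Condition (13) reads

$$\mu(V^{(n)})=\sum_{i\le j_*}\mu(F_i). \tag{16}$$

Hence $\kappa_n(m)$ is bounded, and so is the $1$-kernel $V^{(n)}$. Moreover,

$$U_j^{(n)}=\big[V^{(n)}-\mu(V^{(n)})\big]-\sum_{i\le j}\big[F_i-\mu(F_i)\big]+\sum_{j<i\le j_*}\mu(F_i).$$

At scale $r_l$ the first term has bounded norm, by Lemma 3(a). By (15), the second has norm at most $C(1+l)^{b+1}$. The third has norm at most $Cr_l\sum_{i>j}(1+i)^b2^{-i}\le C(1+l)^b$. This proves (14).

Now compare two nonzero masses of either sign and of modulus at most $m_0$. By induction and Lemma 1, their propagators and their coefficients of order less than $n$ differ by at most $Cm_0^\gamma$, for some $0<\gamma\le\frac12$.

The number $\mu(F_i)$ is a sum of at most $C2^{2ni}$ terms. Each term is a Lipschitz function of boundedly many of these bounded quantities. Splitting (16) at $i=I$ and using (15) for the tails, we find that the two values of $\kappa_n$ differ by at most

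$$C2^{2nI}m_0^\gamma+C2^{-I/2}.$$

Choose $I$ with $2^I\asymp m_0^{-\gamma/(4n)}$, which is within the range of both sums. The difference is then at most $Cm_0^{\gamma/(8n)}$, and the last assertion follows. ∎

### 3.4. The torus

**Lemma 5.** Fix integers $a\ge1$ and $N_1\ge20a$. Let $m=\pm\varepsilon^a$, $\ell=r_*^2$, and $K=\sum_{n\le N_1}\kappa_n(m)\varepsilon^n$. For small $\varepsilon$ and every $L\in[2\ell,4\ell+6]$, model (6) on the $L\times L$ torus satisfies

$$\mathbb E\varrho\le\ell^{-20}\quad\text{if }m>0,\qquad \mathbb E\varrho^*\le\ell^{-20}\quad\text{if }m<0.$$

*Proof.* Write $r=r_*$ and $D=D_{j_*}$. For $0\le t\le\varepsilon$, truncate $K(t)$ at order $N_1$, and let $V(t)$ be the resulting exact function. Then $H(t)=H_m+V(t)$ is the Kac–Ward operator of a ferromagnet. Put $U(t)=\sum_{n\le N_1}U_{j_*}^{(n)}t^n$.

We extend the torus disorder periodically to the plane. The entries of $U_{j_*}^{(n)}$ have the same laws as before, since each depends only on a region of diameter $O(r)\ll L$.

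The indicator of one oriented bond equals $r^{3/2}S_rh$ for an $r$-bump $h$. By (14), each entry of $U_{j_*}^{(n)}$ therefore has $L^p$ norm at most $Cr^5$. Up to periodicity there are $O(r^6)$ nonzero entries with $n\le N_1$. Markov's inequality with $p=50$ shows that all of them are at most $r^6$, except on an event of probability $O(r^{-44})=o(\ell^{-20})$. We work outside this event, which does not depend on $t$.

In the maximal row-sum norm, $\|D\|\le Cr$ and $\|U_{j_*}^{(n)}\|\le Cr^8$. Set $R=D-DUD$. Then

$$HR-1=(H_mD-1)(1-UD)+(V-U-VDU)D.$$

By Lemma 1 the first term is $O(e^{-c/|m|})$. The Taylor coefficients of $V-U-VDU$ vanish through order $N_1$, so the second term is $O(\varepsilon^{N_1+1}r^{10})=O(\varepsilon)$. Thus $E=1-HR$ has norm at most $\frac12$, and

$$H_z^{-1}=R_z\sum_{n\ge0}E_z^n$$

for all four $z$ and all $t\in[0,\varepsilon]$.

Both $R$ and $E$ have range $O(r)$. The diagonal entries of $R_zE_z^n$ are therefore independent of $z$ for $n<cL/r$. Since $L\asymp r^2$, the diagonal entries of the four inverses agree up to $O(e^{-cr})$. From

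$$\frac{d}{dt}\ln\det H_z=\operatorname{Tr}\big(V'(t)H_z^{-1}\big)$$

it follows that each ratio $\mathcal P_z/\mathcal P_{z'}$ changes by a factor $1+O(e^{-cr})$ between $t=0$ and $t=\varepsilon$. No $\mathcal P_z$ vanishes on the way.

At $t=0$, $\det H_z$ is the product of $\Delta(k)$ over the allowed momenta. The function $\ln\Delta$ is analytic and $O(\ln|m|^{-1})$ in a strip of width $c|m|$. Poisson summation shows that the four numbers $|\mathcal P_z|$ agree up to a factor $1+O(e^{-cr})$.

To find their signs, decrease the pure parameter $\coth K$ from infinity, where all $\mathcal P_z=1$. The only zero encountered comes from $k=0$ at $m=0$. It is a double zero of the determinant, and hence a simple zero of $\mathcal P_{(1,1)}$. So all four signs are positive for $m>0$, while for $m<0$ only $\mathcal P_{(1,1)}$ is negative.

Finally we solve (7) for the $Z_h$ at $t=\varepsilon$. If $m>0$, then $Z_h/Z_{00}=O(e^{-cr})$ for $h\ne00$. If $m<0$, then $Z_h/Z_{00}=1+O(e^{-cr})$ for all $h$, and (8) gives $\varrho^*=O(e^{-cr})$. Since $0\le\varrho,\varrho^*\le1$, the lemma follows. ∎

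### 3.5. From the torus to the plane

Let $\Box_n=[-n,n]^2\cap\mathbb Z^2$. Let $\theta_n$ be the averaged magnetization at the origin when the spins on $\partial\Box_n$ are fixed to $+1$.

**Lemma 6.** Consider model (6) or its dual, with all couplings in $[\frac14,1]$. There is an absolute constant $\ell_0$ with the following property. If $\ell\ge\ell_0$ and $\mathbb E\varrho\le\ell^{-20}$ for all $L\in[2\ell,4\ell+6]$, then $\theta_n$ decays exponentially.

*Proof.* Write $\nu$ for random-cluster measures. A subscript on $\nu$ or on $\langle\cdot\rangle$ denotes a subgraph with free boundary conditions.

*Step 1.* Reversing the couplings across the first seam multiplies the torus partition function by the probability that no open cycle crosses that seam an odd number of times. The high-temperature expansion thus gives

$$\nu(\text{such a cycle exists})=2(Z_{10}+Z_{11})\Big/\sum_hZ_h\le2\varrho.$$

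Let $\mathcal R=[0,a]\times[0,b]$, with $\ell\le a\le2\ell$ and $0\le b\le2\ell$. Let $x$ and $x'$ lie on its left and right sides. Place $\mathcal R$ and its mirror image on the torus of side $2a+6$, separated on each side by a gap of three bonds. The two rectangles have independent couplings, in both the original and the dual model.

A connection from $x$ to $x'$ in $\mathcal R$, the mirrored connection, and six open bonds across the gaps together form a closed walk that winds once. By FKG, monotonicity and independence,

$$\big(\mathbb E\langle\sigma_x\sigma_{x'}\rangle_{\mathcal R}\big)^2\le C\,\mathbb E\varrho\le C\ell^{-20}. \tag{17}$$

*Step 2.* For a rectangle $\mathcal R\subset\Box_\ell$ containing $x$ and $x'$,

$$\nu_{\Box_\ell}(x\leftrightarrow x',\text{ and the cluster of }x\text{ lies in }\mathcal R)\le\langle\sigma_x\sigma_{x'}\rangle_{\mathcal R}.$$

Indeed, the cluster has vertex set $S$ with probability $\nu_S(S\text{ is connected})$ times the probability that all bonds leaving $S$ are closed. By monotonicity the latter probability is at least as large in $\mathcal R$ as in $\Box_\ell$. Summing over $S$ proves the inequality.

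If the cluster of the origin reaches $\partial\Box_\ell$, it joins two opposite sides of its bounding rectangle that are at least $\ell$ apart. There are $O(\ell^6)$ choices of the rectangle and the two endpoints. By (17),

$$\sum_{x\in\partial\Box_\ell}\mathbb E\langle\sigma_0\sigma_x\rangle_{\Box_\ell}\le C\ell^{-3}. \tag{18}$$

*Step 3.* For $n>\ell+2$, merge $\partial\Box_n$ into a single site $o$. Let $\mathcal A$ be the subgraph induced by the sites outside $\Box_{\ell+1}$. Apply (9) first from $o$ and then from the origin, bounding the last remaining correlation by $1$:

$$\langle\sigma_o\sigma_0\rangle\le\sum_{b\in\partial\Box_{\ell+2}}\langle\sigma_o\sigma_b\rangle_{\mathcal A}\sum_{x\in\partial\Box_\ell}\langle\sigma_0\sigma_x\rangle_{\Box_\ell}.$$

The two factors are independent, and $\mathbb E\langle\sigma_o\sigma_b\rangle_{\mathcal A}\le\theta_{n-\ell-2}$ by monotonicity. With (18) we obtain

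$$\theta_n\le C\ell^{-2}\theta_{n-\ell-2}\le\tfrac12\theta_{n-\ell-2}.\qquad∎$$

## §4. Results

### 4.1. The expansion to all orders

**Theorem 1.** For every $N\ge1$ there are $C_N,\varepsilon_N>0$, depending only on $N$, such that every model (6) with $0<\varepsilon\le\varepsilon_N$ satisfies

$$\Big|\frac{\bar J}{T_c}-K_0-\sum_{n=1}^N\kappa_n\varepsilon^n\Big|\le C_N\varepsilon^{N+1}. \tag{19}$$

The coefficients $\kappa_n$ are the limits in Lemma 4. In particular, for the binary alloy the estimate is uniform in $q\in[0,1]$.

*Proof.* By Lemma 4 we can choose $a\geq N+1$ so that $m=\pm\varepsilon^a$ gives

$$|\kappa_n(m)-\kappa_n|\le C\varepsilon^{N+1}\qquad(0\le n\le N),$$

where $\kappa_0=K_0$. Take $N_1=20a$, and let $K^\pm$ be the two couplings in Lemma 5. Since all coefficients are bounded, both equal $\sum_{n\le N}\kappa_n\varepsilon^n+O(\varepsilon^{N+1})$. For small $\varepsilon$ all original and dual bond couplings lie in $[\frac14,1]$.

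At $K^+$, Lemmas 5 and 6 show that the spontaneous magnetization is zero.

At $K^-$ the same lemmas apply to the dual model. In its wired random-cluster state, the averaged probability of a connection to distance $n$ decays exponentially. An open dual circuit surrounding $\Box_n$ crosses the positive horizontal axis at some distance $n'\ge n$ and has diameter at least $n'$. Summing over $n'$ shows that the averaged probability of such a circuit is less than one for large $n$. The original free random-cluster state therefore has an infinite cluster with positive probability, and $\mathbb E\langle\sigma_0\rangle^+>0$.

The magnetization increases with $K$, so $K^+\le K_c\le K^-$. This proves (19). ∎

### 4.2. The formula for the binary alloy

**Theorem 2.** For the binary alloy, uniformly in $q$,

$$T_c=T_V\big[1-K_0Q_2-K_0^2Q_3+O(\varepsilon^4)\big], \tag{20}$$

where

$$Q_2=\sqrt2\Big(2-\frac4\pi\Big)su^2+\frac1{\sqrt2}s^2w^2,$$

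$$\begin{aligned}Q_3={}&\Big(\frac{16}\pi-\frac{16}{\pi^2}-\frac43\Big)s_3u^3+\Big(\frac{48}\pi-\frac{48}{\pi^2}-8\Big)s^2u^2w\\&+\Big(\frac{16}\pi-\frac8{\pi^2}-4\Big)ss_3uw^2-\frac16s_3^2w^3 .\end{aligned}$$

With the coefficients rounded, the formula reads

$$\begin{aligned}T_c/T_V\simeq1&-0.45294\,su^2-0.31161\,s^2w^2\\&-0.41530\,s_3u^3-0.46909\,s^2u^2w-0.05484\,ss_3uw^2+0.03237\,s_3^2w^3 .\end{aligned}$$

*Proof.* Let $v$ denote multiplication by $v_e=\varepsilon\delta_e$, given by (4). Since $\mathbb Ev_e=0$, condition (13) gives $\kappa_1(m)=0$.

At orders two and three, (13) involves only boundedly many entries of $D_{j_*}$. This is because $v_e$ is centred and is independent of the bonds that share no site with $e$. As $m\to0$ we may therefore replace $D_{j_*}$ by $G=G_0$. Using

$$\coth(K_0+h)=y-2yh+2y^2h^2-2y\big(y^2-\tfrac13\big)h^3+O(h^4),$$

we obtain $\kappa_2\varepsilon^2=K_0^2Q_2$ and $\kappa_3\varepsilon^3=K_0^3Q_3$, with

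$$\begin{aligned}Q_2&=y\,\mu(v^2)-2y\,\mu(vGv),\\ Q_3&=-\big(y^2-\tfrac13\big)\mu(v^3)+4y^2\mu(v^2Gv)-4y^2\mu(vGvGv).\end{aligned} \tag{21}$$

Here we used the reversal symmetry $G(e,e')=\overline{G(-e',-e)}$, where $-e$ is the reversed bond. Together with Lemma 2, it implies $\mu(vGv^2)=\mu(v^2Gv)$.

It remains to evaluate a few entries of $G$. Put $\alpha=e^{ik_1}$ and $\beta=e^{ik_2}$. At $m=0$, the row $d=0$ of the adjugate of the symbol has entries

$$\begin{aligned}d'=0:&\quad y^3+y-y^2(\alpha^{-1}+\beta+\beta^{-1})+\alpha^{-1},\\ d'=2:&\quad iy\alpha(\beta-\beta^{-1}),\\ d'=\pm1:&\quad \omega^{\pm1}\big(y^2\alpha-y-y\alpha\beta^{\mp1}-\beta^{\mp1}\big).\end{aligned}$$

The other rows follow by rotation. Each entry vanishes at $k=0$, and $\Delta=2y^2(4-2\cos k_1-2\cos k_2)$. Hence a monomial $\alpha^{a_1}\beta^{a_2}$ contributes $-\mathfrak a(x+(a_1,a_2))/(2y^2)$ to $G(x)$, where

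$$\mathfrak a(x)=\int\frac{1-\cos k\cdot x}{4-2\cos k_1-2\cos k_2}\,\frac{d^2k}{(2\pi)^2}.$$

We need the classical values (Spitzer 1964)

$$\mathfrak a(1,0)=\tfrac14,\quad \mathfrak a(1,1)=\tfrac1\pi,\quad \mathfrak a(2,0)=1-\tfrac2\pi,\quad \mathfrak a(2,1)=\tfrac2\pi-\tfrac14,\quad \mathfrak a(3,0)=\tfrac{17}4-\tfrac{12}\pi .$$

Let a site stand for its eight incident oriented bonds, and a bond for its two orientations. For such a set $S$, put $\varphi_S(e)=\sum_{e'\in S}G(e,e')$. Take the sites $\mathsf i=(0,0)$ and $\mathsf j=(1,0)$, and the bond $\mathsf b$ joining them. With $\tau=\sqrt2-1=1/y$, the rule above gives the following values.

| $e$ | $\varphi_{\mathsf i}(e)$ | $\varphi_{\mathsf b}(e)$ |
|---|---|---|
| $\mathsf i\to\mathsf j$ | $\frac{\sqrt2\tau}\pi$ | $\frac{\sqrt2}4$ |
| $\mathsf j\to\mathsf i$ | $\tau+\frac{\sqrt2\tau}\pi$ | $\frac{\sqrt2}4$ |
| $\mathsf j\to(2,0)$ | $\frac{3\sqrt2+2}\pi-\frac{3\sqrt2}2$ | $\frac1\pi-\frac{\sqrt2}4$ |
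| $(2,0)\to\mathsf j$ | $\frac{9\sqrt2-12}2+\frac{18-13\sqrt2}\pi$ | $\frac{3\sqrt2}4-1+\frac{\tau^2}\pi$ |
| $\mathsf j\to(1,1)$ | $(3\sqrt2-2)(\frac14-\frac1\pi)+i(\frac{5\sqrt2}4-2+\frac{2\sqrt2\tau}\pi)$ | $-\frac\tau{2\pi}+i(\frac1{2\pi}-\frac{\sqrt2\tau}4)$ |
| $(1,1)\to\mathsf j$ | $(5\sqrt2-6)(\frac1\pi-\frac14)+i(\frac{\sqrt2}4-1+\frac{2\sqrt2\tau}\pi)$ | $\frac\tau{2\pi}+i(\frac{\tau^2}{2\pi}-\frac{\sqrt2\tau}4)$ |

The oriented bonds between $\mathsf j$ and $(1,-1)$ carry the complex conjugates of the last two rows.

Put $g=\sqrt2/4$ and $\Phi=\tau(1+2\sqrt2/\pi)$, the sum of the first two values of $\varphi_{\mathsf i}$. Only those monomials in the $\xi$'s in which every site appears at least twice have nonzero mean. Therefore

$$\begin{aligned}\mu(v^2)&=2su^2+s^2w^2,\\ \mu(vGv)&=\Phi su^2+gs^2w^2,\\ \mu(v^3)&=2s_3u^3+6s^2u^2w+6ss_3uw^2+s_3^2w^3,\\ \mu(v^2Gv)&=g\,\mu(v^3)+(\Phi-2g)(s_3u^3+2s^2u^2w+ss_3uw^2).\end{aligned}$$

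For the last term of (21), define

$$[S,S',S'']=\sum_{e\in S,\,e'\in S',\,e''\in S''}G(e,e')G(e',e'')=\sum_{e\in S'}\overline{\varphi_S(-e)}\,\varphi_{S''}(e).$$

Reversing the order of the three sets conjugates this number. The table gives

$$[\mathsf i,\mathsf i,\mathsf i]=8\tau^2\Big(\frac{\sqrt2}\pi+\frac2{\pi^2}\Big),\qquad [\mathsf i,\mathsf b,\mathsf j]=\tau^2\Big(1+\frac{2\sqrt2}\pi+\frac4{\pi^2}\Big),$$

$$[\mathsf i,\mathsf j,\mathsf b]=g\Phi+\tau^2\Big(\frac4{\pi^2}-\frac3\pi\Big),\qquad [\mathsf i,\mathsf b,\mathsf b]=g\Phi,$$

$$[\mathsf b,\mathsf j,\mathsf b]=\frac14+\tau^2\Big(\frac14-\frac2\pi+\frac2{\pi^2}\Big),\qquad [\mathsf b,\mathsf b,\mathsf b]=\frac14 .$$

The triples with nonzero mean are: one site three times; a bond with its two ends; a bond twice with one of its ends; and one bond three times. There are two bonds per site, and $\mu$ is one quarter of the total per site. Counting the orderings, we get

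$$\begin{aligned}\mu(vGvGv)={}&\tfrac14[\mathsf i,\mathsf i,\mathsf i]\,s_3u^3+\big([\mathsf i,\mathsf b,\mathsf j]+2[\mathsf i,\mathsf j,\mathsf b]\big)s^2u^2w\\&+\big(2[\mathsf i,\mathsf b,\mathsf b]+[\mathsf b,\mathsf j,\mathsf b]\big)ss_3uw^2+\tfrac12[\mathsf b,\mathsf b,\mathsf b]\,s_3^2w^3 .\end{aligned}$$

Substitution in (21) gives the stated $Q_2$ and $Q_3$. Inverting (19) with $N=3$ gives (20). ∎

For independent bonds only the terms supported on a single bond survive in (21). The same calculation then gives

$$K_c=K_0+\frac{K_0^2}{\sqrt2}\,\mathbb E\delta^2\,\varepsilon^2-\frac{K_0^3}6\,\mathbb E\delta^3\,\varepsilon^3+O(\varepsilon^4).$$

For two equally likely couplings this agrees, to the order shown, with Fisch's relation $\sinh2K_1\sinh2K_2=1$.

### 4.3. Comparison with the arithmetic mean

**Corollary.** Fix $0<q<1$. As $\varepsilon\to0$,

$$\frac{T_V-T_c}{T_V-T_F}=\frac{\lambda_1u^2+\frac12\lambda_2sw^2}{u^2+\frac12sw^2}+O(\varepsilon), \tag{22}$$

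where $\lambda_1=\sqrt2(2-4/\pi)K_0=0.4529\ldots$ and $\lambda_2=\sqrt2K_0=0.6232\ldots$

*Proof.* Combine (5) and (20). The denominator is of exact order $\varepsilon^2$, because $\varepsilon\le2|u|+|w|\le C\varepsilon$. ∎

Néda's rule replaces the right-hand side of (22) by $\frac12$. The true limiting ratio lies in $[\lambda_1,\lambda_2]$, and both ends occur. It equals $\lambda_1$ when $J_{AB}=(J_{AA}+J_{BB})/2$, and $\lambda_2$ when $J_{AA}=J_{BB}$ and $q=\frac12$. The error of the rule is

$$T_c-T_N=T_V\Big[\big(\tfrac12-\lambda_1\big)su^2-\tfrac12\big(\lambda_2-\tfrac12\big)s^2w^2+O(\varepsilon^3)\Big].$$

## §5. Conclusions

The Curie temperature of the quenched alloy, defined by its spontaneous magnetization, is given to every order in the disorder by the recursion (13). The proof assumes neither self-duality nor sharpness of the transition.

Vonsovskii's formula is exact to first order. At second order the true value lies between about 45% and 62% of the way from Vonsovskii's value to that of Foo and Wu. This accounts for the success of the arithmetic mean, and it shows that no fixed weighting of the two formulas is correct to second order. Formula (20) needs the same input as these formulas and has an error $O(\varepsilon^4)$ at all concentrations.

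The expansion is asymptotic. We have not proved that it converges, and we have not evaluated $C_N$ or $\varepsilon_N$. The results therefore give no error bound for strongly unequal couplings, such as the ratio five or the vanishing $J_{BB}$ in Néda's simulations.
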